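\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{result}[definition]{Result}

\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathbb{I}}
\newcommand{\ball}{\overline{\mathbb{B}}}
\newcommand{\poly}{\mathscr{P}}
\newcommand{\cont}{\mathscr{C}}
\newcommand{\Mon}{\mathscr{M}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Unions of five totally-real subspaces]{On the undecidability of polynomial
convexity\\ for the union of five totally-real subspaces}
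\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Weinstock, the eigenvalues of one matrix determine whether the union of two
transverse maximal totally-real subspaces of $\C^n$ is locally polynomially convex at the origin.
We prove that no effective criterion exists for five subspaces. For a suitable fixed $n$, no
algorithm decides whether the union of five maximal totally-real subspaces of $\C^n$, given by
rational equations, is locally polynomially convex at the origin. The same holds for unions in
Weinstock's normal form with five rational matrices. In fact, every recursively enumerable set
occurs as the set of natural numbers at which polynomial convexity fails along a linear
one-parameter family of such unions. Along another linear family, it fails precisely on a countable
dense set of real parameters. These results come from a class of unions for which we determine
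exactly when polynomial convexity holds.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{S:intro}

A compact set $K\subset\C^n$ is \emph{polynomially convex} if, for each $a\notin K$, some
holomorphic polynomial $q$ satisfies $|q(a)|>\sup_K|q|$. It is \emph{rationally convex} if each
$a\notin K$ is a zero of a polynomial that has no zeros on $K$. We write $\poly(K)$ for the closure
of the polynomials in $\cont(K)$. The equality $\poly(K)=\cont(K)$ implies polynomial convexity,
which implies rational convexity. A real subspace $P\subset\C^n$ is \emph{maximal totally-real} if
$\C^n=P\oplus iP$. A finite union $X$ of such subspaces is invariant under dilations, so it is
\emph{locally polynomially convex at the origin} exactly when $X\cap\ball$ is polynomially convex,
where $\ball$ is the closed unit ball. This paper concerns the problem of recognizing when that
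happens. We obtain:
\begin{itemize}
\item the algorithmic unsolvability of the problem for five subspaces in a fixed dimension;
\item linear families of unions along which polynomial convexity fails on a prescribed recursively
enumerable set of integers, or on a countable dense set;
\item a necessary and sufficient condition for a class of unions containing these families.
\end{itemize}

We begin with what is known. Suppose that $P_0,\dots,P_r$ are maximal totally-real and that
$P_0\cap P_j=\{0\}$ for $j\geq1$. In suitable linear coordinates they take \emph{Weinstock's normal
form}
\[
P_0=\R^n,\qquad P_j=M(A_j):=(A_j+i\id)\R^n,\quad j=1,\dots,r,
\]
with $A_j$ real and $A_j+i\id$ invertible. Weinstock \cite{W} proved that $\R^n\cup M(A)$ fails to
be locally polynomially convex at the origin exactly when $A$ has an eigenvalue $it$ with $t$ real
and $|t|>1$. For rational $A$ this can be checked in finitely many steps. Shafikov and Sukhov
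\cite{SS} carried the positive half of the theorem over to two transverse totally-real submanifolds.

Thomas \cite{T1,T2} showed that three planes in $\C^2$ can have a hull with interior, even when each
pair of them has polynomially convex union. Gorai \cite{G1} took up the problem of extending
Weinstock's characterization to more than two subspaces, without assuming them pairwise transverse.
He gave conditions on the eigenvalues, determinants and commutators of the $A_j$ when $n=2$. More
sufficient conditions for three planes appear in \cite{G2,G3,AG}, with applications to CR
singularities and to Carleman approximation. Our first theorem says that the general problem has no
solution that can be carried out by an algorithm.

\begin{theorem}\label{T:undec}
There is an integer $n$ for which no algorithm solves the following problem: given
$A_1,\dots,A_5\in\Q^{n\times n}$ with each $A_j+i\id$ invertible, decide whether
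\[
\R^n\cup M(A_1)\cup\dots\cup M(A_5)
\]
is locally polynomially convex at the origin. The same is true for the union
$M(A_1)\cup\dots\cup M(A_5)$ of five subspaces.
\end{theorem}

The difficulty is already present along a line in the space of configurations.

\begin{definition}
A \emph{rational pencil} is a family $P_1(s),\dots,P_5(s)$, $s\in\R$, of maximal totally-real
subspaces of some $\C^n$, defined by real-linear equations with coefficients of the form $a+bs$,
where $a,b\in\Q$. We write $X(s)=P_1(s)\cup\dots\cup P_5(s)$. The parameter $s$ is
\emph{exceptional} if $X(s)$ is not locally polynomially convex at the origin.
\end{definition}

\begin{theorem}\label{T:pencils}
\begin{itemize}
\item[(a)] For every recursively enumerable set $\mathscr{D}\subset\N$ there is a rational pencil
for which a natural number is exceptional if and only if it belongs to $\mathscr{D}$.
\item[(b)] There is a rational pencil whose exceptional parameters form a countable dense subset
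of $\R$.
\end{itemize}
\end{theorem}

\noindent For instance, $\mathscr{D}$ may be the set of primes. Part (b) shows that polynomial
convexity of five subspaces cannot be described in any o-minimal structure. In particular it cannot
be described by finitely many inequalities built from polynomials, real exponentials and logarithms.
\smallskip

Both theorems follow from an exact criterion. In Section~\ref{S:technical} we define two explicit
continuous functions $g,\Lambda:(0,1]\to\R$. The zeros of $g$ accumulate at $0$, and the values of
$\Lambda$ at these zeros are exponentially close to an arithmetic progression.

\begin{theorem}\label{T:criterion}
Let $N\geq2$ be even. Let $\Gamma\subset\R^N\times\R$ be a semialgebraic set, defined over $\Q$, on
which the first coordinate is greater than $\Lambda(1)$. Then there is a rational pencil such that,
for every $s\in\R$, the following are equivalent:
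\begin{itemize}
\item[$(i)$] $X(s)\cap\ball$ is not rationally convex;
\item[$(ii)$] $X(s)\cap\ball$ is not polynomially convex;
\item[$(iii)$] $\poly(X(s)\cap\ball)\neq\cont(X(s)\cap\ball)$;
\item[$(iv)$] $g$ has zeros $1>t_1>\dots>t_N>0$ with
$(\Lambda(t_1),\dots,\Lambda(t_N),s)\in\Gamma$.
\end{itemize}
The union of any four of the five subspaces is always locally polynomially convex at the origin.
Moreover, there is a maximal totally-real subspace $P_0$, defined over $\Q$ and meeting every
$P_k(s)$ only at $0$, such that $P_0\cup X(s)$ is locally polynomially convex at the origin if and
only if $X(s)$ is.
\end{theorem}

The construction grows out of a small example. For
\[
A_1=\begin{pmatrix}0&0\\0&0\end{pmatrix},\qquad
A_2=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
A_3=\begin{pmatrix}-1&1\\0&0\end{pmatrix},
\]
the planes $M(A_j)$ cut the complex line $\{z_2=i\}$ in three real lines that bound a triangle.
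Their union is therefore not polynomially convex. (So Theorem~1.2(a) in the arXiv version of
\cite{G1} needs a further hypothesis when three of the planes share a line.) We add many coordinates
to such an example and ask whether the triangle lifts to an analytic disc attached to the larger
union. Over one side we place two subspaces, and the boundary of a lift can pass from one to the
other only at the zeros of $g$. The places where it does so serve as integer unknowns, and Cauchy's
theorem imposes equations on them. Two subspaces over a second side supply a positive real unknown,
the modulus of a rectangle, which lets us express inequalities. The main work is to show that the
union has no hull when there is no such lift.

Several ingredients are borrowed. We pass to fibres in the spirit of Stolzenberg's lemma
\cite[Theorem~1.2.16]{St}, as Gorai does in \cite{G1}. The averaging of a representing measure over
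fibres comes from the theory of hulls with convex fibres \cite{AW,Sl}. We also use Markov's
uniqueness argument for moments (see \cite{KN}) and Motzkin's elimination of inequalities \cite{Mo}.
Encoding Diophantine equations by means of oscillating real functions goes back to Richardson
\cite{R}.

The dimension $n$ is large, and we do not estimate it. Our five subspaces have a nonzero common
intersection. The paper does not settle the decision problem for three or four subspaces, for planes
in $\C^2$, or for pairwise transverse subspaces.
\smallskip

The paper is arranged as follows. Section~\ref{S:technical} contains the quoted results and some
lemmas, mostly in one variable. Since the other theorems depend on Theorem~\ref{T:criterion}, it is
proved first, in Section~\ref{S:criterion}. Theorems~\ref{T:pencils} and~\ref{T:undec} are deduced
in Section~\ref{S:undec}.

\section{Technical preliminaries}\label{S:technical}

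Call a nonempty compact set $E\subset\C^n$ \emph{antisymmetric} if every real-valued function in
$\poly(E)$ is constant. The first result is a consequence of Bishop's antisymmetric decomposition;
see \cite[Chapter~II]{Ga}. The same chapter contains the theorems of Lavrentiev, Mergelyan and
Hartogs--Rosenthal, which we use freely.

\begin{result}[Bishop]\label{R:bishop}
If $K\subset\C^n$ is compact and $\poly(K)\neq\cont(K)$, then $K$ contains an antisymmetric set with
more than one point.
\end{result}

\begin{result}[Davis--Putnam--Robinson--Matiyasevich; see \cite{D}]\label{R:dprm}
For every recursively enumerable $\mathscr{D}\subset\N$ there is a polynomial $Q$ with integer
coefficients such that a natural number $s$ lies in $\mathscr{D}$ if and only if
$Q(s,e_1,\dots,e_d)=0$ has a solution in positive integers.
\end{result}

\begin{result}[Plemelj, Privalov, Muskhelishvili; see {\cite[Chapters~2 and~4]{Mu}}]\label{R:cauchy}
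Let $0<\alpha<1$, and let $k(t)$ be the product of $t^{\alpha-1}(1-t)^{\alpha-1}$ and a real
H\"older continuous function on $[0,1]$. Then
\[
h(y)=\frac1\pi\int_0^1\frac{k(t)}{t-y}\,dt
\]
extends continuously from the upper half-plane to $\R\setminus\{0,1\}$. Its imaginary part is $k$ on
$(0,1)$ and $0$ on $\R\setminus[0,1]$. The function $y^{1-\alpha}(1-y)^{1-\alpha}h(y)$ has finite
limits at $0$ and $1$.
\end{result}

We next prove two general lemmas.

\begin{lemma}\label{L:anti}
Let $E$ be antisymmetric and let $v,v^*\in\poly(E)$.
\begin{itemize}
\item[(a)] Suppose that $v(E)$ lies in finitely many real lines which are either concurrent or, with
at most one exception, parallel. Then $v$ is constant.
\item[(b)] Suppose that $E$ is a finite union of sets $E_j$, and that $\overline v=c_jv^*$ on $E_j$
with constants $c_j\neq0$. If $c_j/c_k\notin(0,\infty)$ for two nonempty sets $E_j,E_k$, then $v=0$.
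\end{itemize}
\end{lemma}

\begin{proof}
In (a), the set $v(E)$ has no interior and has connected complement. By Lavrentiev's theorem,
$\re v$ and $\im v$ lie in $\poly(E)$, so they are constant. In (b) we have $vv^*=|v|^2/c_j$ on
$E_j$, so $vv^*$ is constant by (a). The constant lies on two different rays from $0$. Hence it is
$0$, and $v=0$.
\end{proof}

The following is Motzkin's theorem \cite{Mo}. We include a proof because we need rational
coefficients and a sign condition.

\begin{lemma}\label{L:motzkin}
Let $\Sigma\subset\R^r$ be semialgebraic over $\Q$. There is a polynomial $G(\xi,\tau)$ with
rational coefficients whose zero set in $\R^r\times\R$ lies in $\{\tau>0\}$ and projects onto
$\Sigma$.
\end{lemma}

\begin{proof}
Products of polynomials take care of finite unions, so let
$\Sigma=\{h_0=0,\ h_1>0,\dots,h_k>0\}$. Put $G_0(t)=t-1$ and $R_0=2$. For $1\leq j\leq k$ put
\[
B_j=1+h_j^2+R_{j-1}^2,\qquad R_j=2B_j,\qquad
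G_j(t)=h_j^{2^{j-1}}\,G_{j-1}\big((t-B_j)^2/h_j\big).
\]
Each $G_j$ is monic of degree $2^j$ in $t$, with coefficients in $\Q[\xi]$. Fix $\xi$. If $h_j=0$,
the only root of $G_j$ is $B_j$. Otherwise its real roots are the real solutions of
$(t-B_j)^2=h_jt'$, where $t'$ is a real root of $G_{j-1}$. By induction, all real roots of $G_j$ lie
in $(0,R_j)$; and if $h_1\cdots h_j\neq0$, then $G_j$ has a real root exactly when
$h_1,\dots,h_j>0$. Now take $G=h_0^2+G_k\big((h_1\cdots h_k)^2\tau\big)^2$.
\end{proof}

The rest of this section concerns one triangle. Let $\omega=\frac12+i$, and let $T$ be the closed
triangle with sides
\[
S_1=[0,1],\qquad S_2=[1,\omega],\qquad S_3=[\omega,0].
\]
Thus $\poly(T)$ consists of the continuous functions on $T$ that are holomorphic in its interior.
Along $S_j$ we have $d\overline z=\eps_j\,dz$, where
\[
\eps_1=1,\qquad \eps_2=\frac{-3+4i}{5},\qquad \eps_3=\eps_2^{-1}.
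\]
The number $\eps_2$ is not an algebraic integer, so it is not a root of unity. Let $y=y(z)$ map the
interior of $T$ conformally onto the upper half-plane, sending $0,1,\omega$ to $0,1,\infty$. By the
Schwarz--Christoffel formula, its inverse $Z$ satisfies
\begin{equation}\label{E:SC}
Z'(y)=Cy^{\alpha-1}(1-y)^{\alpha-1},\qquad C>0,\quad \pi\alpha=\arctan2.
\end{equation}

\begin{lemma}\label{L:RH}
Let $\chi$ be a real H\"older continuous function on $[0,1]$ with $\int_0^1\chi=0$. Then there is
$u\in\poly(T)$ such that $\im u=\chi$ on $S_1$, $\im((\omega-1)u)=0$ on $S_2$, and
$\im(\omega u)=0$ on $S_3$.
\end{lemma}

\begin{proof}
Apply Result~\ref{R:cauchy} to $k=(\chi\circ Z)Z'$, and define $u$ by $u\circ Z=h/Z'$. Then $u$ is
continuous on $T\setminus\{\omega\}$, and the identity $u\,dz=h\,dy$ gives the boundary conditions.
Since $\int_0^1k=0$, we have $h=O(|y|^{-2})$ at infinity. Hence $u\to0$ at $\omega$.
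\end{proof}

Put $\lambda=(\log2)/\pi$. Using the branch $0\leq\arg y\leq\pi$, define
\[
w_+=c\int_0^zy^{i\lambda}\,dz,\qquad w_-=\overline c\int_0^zy^{-i\lambda}\,dz,\qquad
\ell=\int_0^z\Big(\frac{\log y}{\pi}+c'\Big)dz.
\]
The constants $c\in\C$ and $c'\in\R$ are chosen so that $w_\pm(1)=1$ and $\ell(1)=0$. This is
possible because $\int_0^1y^{i\lambda}dz$ is $C$ times the value $B(\alpha+i\lambda,\alpha)\neq0$ of
the beta function. The three functions belong to $\poly(T)$ and are H\"older continuous. On $S_1$
and $S_2$ the function $\log y$ is real, while on $S_3$ its conjugate is $\log y-2\pi i$.
Integrating along the sides, we find the following boundary values of the conjugate functions.
\begin{equation}\label{E:table}
\begin{array}{c|ccc}
 & \overline z & \overline{w_\pm} & \overline\ell\\ \hline
S_1 & z & w_\mp & \ell\\
S_2 & 1+\eps_2(z-1) & 1+\eps_2(w_\mp-1) & \eps_2\ell\\
S_3 & \eps_3z & 4^{\mp1}\eps_3w_\mp & \eps_3(\ell-2iz)
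\end{array}
\end{equation}
All the coefficients lie in $\Q(i)$. The functions in Theorem~\ref{T:criterion} are given by
\[
g=w_++w_-,\qquad F=\int_0^zg^2z\,dz,\qquad H=-\int_0^zg^2\ell\,dz,\qquad \Lambda=H/F.
\]
On $[0,1]$ the functions $g,F,H$ are real. Since $g$ is real-analytic on $(0,1)$ and $g(1)=2$, it
has countably many zeros there. Thus $F$ is strictly increasing on $[0,1]$, and $\Lambda$ is
continuous on $(0,1]$.

\begin{lemma}\label{L:zeros}
Let $\kappa=1/\lambda=4.53\dots$. There are constants $\kappa_0\in\R$ and $\eta>0$ with the
following properties.
\begin{itemize}
\item[(a)] If $g(t)=0$ and $\Lambda(t)$ is sufficiently large, then
$|\Lambda(t)-\kappa j-\kappa_0|\leq e^{-\eta\Lambda(t)}$ for some integer $j$.
\item[(b)] There is a strictly decreasing sequence of zeros $t^{(j)}\in(0,1)$ of $g$, defined for
all large integers $j$, such that $\Lambda(t^{(j)})-\kappa j\to\kappa_0$.
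\end{itemize}
\end{lemma}

\begin{proof}
Let $t\searrow0$. By \eqref{E:SC}, $\log y(t)=\alpha^{-1}\log t+\text{const}+O(t)$. Therefore
$w_+(t)$ is a nonzero constant times $t^{1+i\lambda/\alpha}$, up to an error $O(t^2)$. Put
$\gamma=\lambda/(\pi\alpha)$. For suitable real constants $\xi_0$, $b\neq0$ and $b'$, and with
$\xi=\xi_0-\gamma\log t$, we get
\begin{equation}\label{E:asymp}
g(t)=bt\sin\pi\xi+O(t^2),\qquad -\ell(t)=t(\kappa\xi+b')+O(t^2).
\end{equation}
Substituting $z=tr$ in the integrals for $F$ and $H$ gives
\[
F(t)=b^2t^4\big(\rho_0(\xi)+O(t)\big),\qquad
H(t)=b^2t^4\big(\kappa\xi\rho_0(\xi)+\rho_1(\xi)+O(t|\log t|)\big),
\]
where
\begin{align*}
\rho_0(\xi)&=\int_0^1r^3\sin^2\big(\pi(\xi-\gamma\log r)\big)\,dr,\\
\rho_1(\xi)&=\int_0^1r^3(b'-\kappa\gamma\log r)\sin^2\big(\pi(\xi-\gamma\log r)\big)\,dr.
\end{align*}
These functions are smooth and $1$-periodic, and $\rho_0>0$. With $\rho=\rho_1/\rho_0$ we obtain
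\[
\Lambda(t)=\kappa\xi+\rho(\xi)+O(t|\log t|).
\]
At a zero of $g$, \eqref{E:asymp} gives $\xi=j+O(t)$ for an integer $j$. Hence
$\Lambda(t)=\kappa j+\rho(0)+O(t|\log t|)$ there. This proves (a) with $\kappa_0=\rho(0)$, because
$\Lambda(t)$ is large only for small $t$, and $\Lambda(t)\sim\kappa\gamma|\log t|$. For large $j$
the function $g$ changes sign between $\xi=j-\frac12$ and $\xi=j+\frac12$, which gives (b).
\end{proof}

Fix an even $N\geq2$, and define
\[
\psi_k=(F^k)'\quad(1\leq k\leq N+1),\qquad \psi_{N+1+k}=(F^{k-1}H)'\quad(1\leq k\leq N).
\]
Since $F'=g^2z$ and $H'=-g^2\ell$, each $\psi_k$ is $g^2$ times a polynomial in $z,\ell,F,H$ with
integer coefficients. For a Borel function $p:[0,1]\to[0,1]$, let $\mu(p)\in\R^{2N+1}$ have the
components $\mu_k(p)=\int_0^1p\psi_k$.

\begin{lemma}\label{L:markov}
Let $a_1>\dots>a_N>0$ and $\Lambda_1,\dots,\Lambda_N\in\R$. The vector $\mu=\mu(p)$ satisfies
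\begin{equation}\label{E:moments}
\begin{aligned}
\mu_k&=\sum_{j=1}^N(-1)^{j-1}a_j^k&&(1\leq k\leq N+1),\\
\mu_{N+1+k}&=\sum_{j=1}^N(-1)^{j-1}a_j^k\Lambda_j&&(1\leq k\leq N)
\end{aligned}
\end{equation}
if and only if there are points $1\geq t_1>\dots>t_N>0$ such that $a_j=F(t_j)$,
$\Lambda_j=\Lambda(t_j)$, and $p$ is almost everywhere the indicator function of
$[t_2,t_1]\cup[t_4,t_3]\cup\dots\cup[t_N,t_{N-1}]$.
\end{lemma}

\begin{proof}
Sufficiency follows by integration. Conversely, assume \eqref{E:moments}. Let $p_1=p\circ F^{-1}$ on
$[0,F(1)]$ and $p_1=0$ elsewhere. Let $p_2$ be the indicator function of
$[a_2,a_1]\cup\dots\cup[a_N,a_{N-1}]$. The first line of \eqref{E:moments} says that $p_1-p_2$ is
orthogonal to all polynomials of degree at most $N$. But
\[
\big(p_1(r)-p_2(r)\big)\prod_{j=1}^N(r-a_j)\geq0\qquad(r\in\R),
\]
so $p_1=p_2$ almost everywhere. Hence $a_1\leq F(1)$, and $p$ has the stated form with
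$t_j=F^{-1}(a_j)$. The second line of \eqref{E:moments} now reads
$\sum_j(-1)^{j-1}a_j^k(\Lambda_j-\Lambda(t_j))=0$ for $1\leq k\leq N$. This is a nonsingular
Vandermonde system.
\end{proof}

\section{The proof of Theorem~\ref{T:criterion}}\label{S:criterion}

Let $\Sigma\subset\R^{2N+1}\times\R$ be the set of $(\mu,s)$ such that \eqref{E:moments} holds for
some $a_1>\dots>a_N>0$ and some $\Lambda_1,\dots,\Lambda_N$ with
$(\Lambda_1,\dots,\Lambda_N,s)\in\Gamma$. By the Tarski--Seidenberg theorem, $\Sigma$ is
semialgebraic over $\Q$. Let $G(\mu,\varsigma,\tau)$ be the polynomial that Lemma~\ref{L:motzkin}
associates with $\Sigma$. The proof has five steps.
\medskip

\noindent{\bf Step 1.} \emph{Three involutions of a polynomial ring.}
\smallskip

Regard $z,w_+,w_-,\ell$ as indeterminates. The rows of \eqref{E:table} define conjugate-linear
involutions $\sigma_1,\sigma_2,\sigma_3$ of the ring $\C[z,w_+,w_-,\ell]$. Let $\mathscr{U}$ be the
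space of polynomials of degree at most $3$ in this ring. Choose a basis $f_1,\dots,f_{35}$ of
$\mathscr{U}$ whose members are fixed by $\sigma_1$ and have coefficients in $\Q(i)$. Let
$\mathscr{R}$ be the polynomial ring over $\C$ in three groups of indeterminates:
\begin{itemize}
\item[(I)] $z,w_+,w_-,\ell$;
\item[(II)] $\theta_1,\dots,\theta_{35}$, and one indeterminate $I(f)$ for each monomial
$f\in\mathscr{U}$;
\item[(III)] $\mu_1,\dots,\mu_{2N+1},\varsigma,\tau$.
\end{itemize}
We call $\theta_k,\mu_k,\varsigma,\tau$ the \emph{parameters}. A monomial in them, possibly $1$, is
a \emph{parameter monomial}. Extend $I$ to a linear map $\mathscr{U}\to\mathscr{R}$, and let
$\theta:\mathscr{U}\to\mathscr{R}$ be the linear map with $\theta(f_k)=\theta_k$. Extend each
$\sigma_j$ to a conjugate-linear ring involution of $\mathscr{R}$ by letting it fix the parameters
and setting
\begin{align*}
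\sigma_jI(f)&=\eps_jI(\sigma_jf)\qquad(j=1,3),\\
\sigma_2\big(I(f)-\theta(f)\big)&=\eps_2\big(I(\sigma_2f)-\theta(\sigma_2f)\big).
\end{align*}
Each $\sigma_j$ acts affinely on each group of indeterminates, with coefficients in $\Q(i)$.

Once real values are assigned to group (III), every $f\in\mathscr{R}$ determines a function
$f^\sharp\in\poly(T)$. To obtain it, replace group (I) by the functions of
Section~\ref{S:technical}, and put
\[
I(f)^\sharp=\int_0^zf^\sharp\,dz,\qquad \theta(f)^\sharp=\int_0^1f^\sharp\,dz
\qquad(f\in\mathscr{U}).
\]
The numbers $\theta_k^\sharp$ are real. By \eqref{E:table} and integration along the sides,
\begin{equation}\label{E:reflect}
\overline{f^\sharp}=(\sigma_jf)^\sharp\quad\text{on }S_j,\qquad f\in\mathscr{R}.
\end{equation}
Writing $g=w_++w_-$, $F=I(g^2z)$ and $H=-I(g^2\ell)$, we regard the $\psi_k$ as elements of
$\mathscr{R}$. They are fixed by $\sigma_1$ and involve only groups (I) and (II).

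Give the parameters \emph{height} $0$, give $z$ and $w_\pm$ height $1$, and give $\ell$ height $2$.
Heights of monomials are additive, and the height of $I(f)$ is one more than that of the monomial
$f$. For a monomial $\mm$, the element $\mm^*=\sigma_1\mm$ is a monomial of the same height, and
\begin{equation}\label{E:triang}
\sigma_j\mm=c_j(\mm)\,\mm^*+(\text{a combination of monomials of smaller height}).
\end{equation}
Here $c_j(\mm)$ is a positive multiple of $\eps_j^{\,d}$, for an integer $d=d(\mm)\geq0$ which
vanishes only for parameter monomials. Indeed, this holds for the indeterminates, with $d=1$ in
group (I) and $d=1+\deg f$ for $I(f)$, and it is preserved under products. Since $\eps_2$ is not a
root of unity,
\begin{equation}\label{E:rays}
c_j(\mm)/c_k(\mm)\notin(0,\infty)\quad\text{if $j\neq k$ and $\mm$ has positive height.}
\end{equation}

\begin{lemma}\label{L:rigid}
Let $W\subset\mathscr{R}$ be a subspace that is spanned by monomials and invariant under each
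$\sigma_j$. Let $E=E_1\cup E_2\cup E_3$ be antisymmetric. Let $\delta:W\to\poly(E)$ be a linear map
with $\overline{\delta(f)}=\delta(\sigma_jf)$ on $E_j$ for all $f$ and $j$.
\begin{itemize}
\item[(a)] If some $E_j$ is empty, then every $\delta(f)$ is constant.
\item[(b)] If no $E_j$ is empty and $\delta$ vanishes on the parameter monomials in $W$, then
$\delta=0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $E=E_j$ for some $j$, then $\overline{\delta(f)}\in\poly(E)$, so $\delta(f)$ is constant.
Suppose that exactly two of the $E_j$ are nonempty. We use induction on the height of a monomial
$\mm\in W$. At height $0$ the function $\delta(\mm)$ is real, hence constant. At positive height,
\eqref{E:triang} gives constants $b_j$ with
$\overline{\delta(\mm)}=c_j(\mm)\delta(\mm^*)+b_j$ on $E_j$. The two relevant numbers $c_j(\mm)$
differ, so there are $\beta,\beta^*\in\C$ with $\overline\beta=c_j(\mm)\beta^*+b_j$ for both
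indices. By \eqref{E:rays}, Lemma~\ref{L:anti}(b) applies to $\delta(\mm)-\beta$ and
$\delta(\mm^*)-\beta^*$. It gives $\delta(\mm)=\beta$.

(b) Use the same induction, now with all $b_j=0$ and $\beta=\beta^*=0$.
\end{proof}

\noindent{\bf Step 2.} \emph{The five subspaces.}
\smallskip

Choose $D\geq3$ at least as large as the degrees of $G$ and of all the $\psi_k$. Let
$V^\circ\subset\mathscr{R}$ consist of the polynomials of degree at most $D$ in each of the three
groups. Let $\Mon$ be the set of parameter monomials in $V^\circ$, and put
$V=V^\circ+\operatorname{span}(\tau\Mon)$. Both $V^\circ$ and $V$ are invariant under the
$\sigma_j$. We write $x$ for a point of the dual space $V'$, and use its values on the monomials as
coordinates. The subspace
\[
L_j=\{x\in V':\overline{x(f)}=x(\sigma_jf)\text{ for all }f\in V\}
\]
is the fixed set of a conjugate-linear involution, so it is maximal totally-real. For each parameter
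monomial $m\in V$, the coordinate $x(m)$ is real on all three $L_j$.

Consider the following finite indexed list of pairs $\phi=(\phi_1,\phi_2)$ of elements of $V^\circ$.
Here $m$ ranges over $\Mon$.
\begin{itemize}
\item[(A)] $\phi_1=\phi_2=m(f_k-\theta_k)$, whenever $m\theta_k\in\Mon$.
\item[(B)] $\phi_1=-m\mu_k$ and $\phi_2=m(\psi_k-\mu_k)$, whenever $m\mu_k\in\Mon$ and $m$ involves
only group (III).
\item[(C)] $\phi_1=\phi_2=m(s-\varsigma)$, whenever $m\varsigma\in\Mon$.
\item[(D)] $\phi_1=\phi_2=G(\mu,\varsigma,\tau)$.
\end{itemize}
All these elements are fixed by $\sigma_1$, so $x(\phi_1)$ and $x(\phi_2)$ are real on $L_1$. The
real number $s$ occurs only in (C).

Our space $\C^n$ has the coordinates $x\in V'$, one coordinate $u_\phi$ for each entry of the list,
and one coordinate $v_m$ for each $m\in\Mon$. Define $P_k=P_k(s)$ by imposing, for all $\phi$
and $m$:
\begin{equation}\label{E:planes}
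\begin{array}{llll}
P_1:&x\in L_1,&\im u_\phi=x(\phi_1),&\im v_m=0;\\[2pt]
P_2:&x\in L_1,&\im u_\phi=x(\phi_2),&\im v_m=0;\\[2pt]
P_3:&x\in L_2,&\im((\omega-1)u_\phi)=0,&\re v_m=x(m);\\[2pt]
P_4:&x\in L_2,&\im((\omega-1)u_\phi)=0,&\im v_m=x(m\tau);\\[2pt]
P_5:&x\in L_3,&\im(\omega u_\phi)=0,&\re v_m=0.
\end{array}
\end{equation}
Once $x$ is fixed, each other coordinate ranges over a real line. Hence every $P_k$ is maximal
totally-real, and \eqref{E:planes} is a rational pencil. The implications
$(i)\Rightarrow(ii)\Rightarrow(iii)$ hold for any compact set.
\medskip

\noindent{\bf Step 3.} \emph{$(iv)$ implies $(i)$.}
\smallskip

Let $t_1,\dots,t_N$ be as in $(iv)$, and let $p$ be the indicator function of
$[t_2,t_1]\cup\dots\cup[t_N,t_{N-1}]$. By Lemma~\ref{L:markov}, $(\mu(p),s)\in\Sigma$. Choose
$\tau_0>0$ with $G(\mu(p),s,\tau_0)=0$, and assign the values $\mu(p),s,\tau_0$ to group (III). We
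define a map $\Phi=(x,u,v):T\to\C^n$ with components in $\poly(T)$.

First, put $x(f)=f^\sharp$. By \eqref{E:reflect}, $x$ maps $S_j$ into $L_j$.

Next, for each $\phi$, consider $\chi=(1-p)\phi_1^\sharp+p\phi_2^\sharp$ on $[0,1]$. In case (A) it
equals $m^\sharp(f_k^\sharp-\theta_k^\sharp)$. In case (B) it equals $m^\sharp(p\psi_k-\mu_k(p))$.
In cases (C) and (D) it is zero. So $\chi$ is real and has integral $0$. It is H\"older continuous,
since the $\psi_k$ vanish at the jumps of $p$. Let $u_\phi$ be the function given by
Lemma~\ref{L:RH}.

Finally, let $\Psi$ map $T$ conformally onto the rectangle with vertices $0,1,1+i\tau_0,i\tau_0$,
sending $0,1,\omega$ to $0,1,i\tau_0$. Put $v_m=m^\sharp\Psi$.

By construction, $\Phi(S_1)\subset P_1\cup P_2$, $\Phi(S_2)\subset P_3\cup P_4$ and
$\Phi(S_3)\subset P_5$. At any point of $X(s)$ with $x(1)=1$, the coordinate $x(z)$ lies on one of
the three lines containing the sides of $T$. Hence $\Phi$ maps the interior of $T$ outside $X(s)$.

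After multiplying $\Phi$ by a small positive number, we may assume that $\Phi(\partial T)$ lies in
the contractible set $X(s)\cap\ball$. If a polynomial $q$ has no zeros on this set, then
$q\circ\Phi$ has winding number $0$ along $\partial T$. So $q$ has no zeros on $\Phi(T)$. This
proves $(i)$.
\medskip

\noindent{\bf Step 4.} \emph{$(iii)$ implies $(iv)$, and any four of the subspaces have polynomially
convex union.}
\smallskip

Let $E=K_1\cup\dots\cup K_5$ be an antisymmetric set with more than one point, where each
$K_k\subset P_k$ is compact and possibly empty. By Result~\ref{R:bishop}, it suffices to prove that
$(iv)$ holds and that no $K_k$ is empty. Put
\[
E_1=K_1\cup K_2,\qquad E_2=K_3\cup K_4,\qquad E_3=K_5.
\]
We regard the coordinates as functions on $E$. For every parameter monomial $m\in V$, the function
$x(m)$ is real and therefore constant.
\smallskip

\noindent{\bf Claim 1.} \emph{No $E_j$ is empty, and $x(m_0)\neq0$ for some $m_0\in\Mon$.}
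\smallskip

Suppose that some $E_j$ is empty. Then $x$ is constant, by Lemma~\ref{L:rigid}(a) with $W=V$. By
\eqref{E:planes}, each $u_\phi$ and each $v_m$ takes its values in at most three lines, which are
parallel with at most one exception. By Lemma~\ref{L:anti}(a), all coordinates are constant. This is
a contradiction.

Suppose next that $x(m)=0$ for all $m\in\Mon$. By Lemma~\ref{L:rigid}(b), $x$ vanishes on $V^\circ$,
so $x$ is again constant. Each $u_\phi$ now takes its values in three lines through $0$. Each $v_m$
takes its values in the imaginary axis and two horizontal lines. Lemma~\ref{L:anti}(a) gives the
same contradiction.
\smallskip

\noindent{\bf Claim 2.} \emph{The function $\zeta=x(m_0z)/x(m_0)$ is nonconstant and maps $E_j$ into
$S_j$.}
\smallskip

By the first column of \eqref{E:table}, $\zeta(E_j)$ lies on the line containing $S_j$. These three
lines have no common point, so $\zeta$ is nonconstant. The compact set $Y=T\cup\zeta(E)$ has
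connected complement and the same interior as $T$. Suppose that $\zeta$ takes a value $a\notin T$.
Choose a real continuous function on $Y$ that vanishes on $T$ and attains its maximum only at $a$.
By Mergelyan's theorem its composition with $\zeta$ lies in $\poly(E)$, and so is constant. This
forces $\zeta\equiv a$, which is false. The claim follows.
\smallskip

Fix an interior point $z_0$ of $T$. Rational functions with poles only at $z_0$ and $\infty$ are
dense in $\cont(\partial T)$, by the theorems of Hartogs--Rosenthal and Runge. If $\zeta-z_0$ were
invertible in $\poly(E)$, we would get $\overline\zeta\in\poly(E)$, and $\zeta$ would be constant.
So some character of $\poly(E)$ sends $\zeta$ to $z_0$. Let $\nu$ be a probability measure on $E$
representing it. The measure $\zeta_*\nu$ on $\partial T$ represents evaluation at $z_0$ on
polynomials. It is therefore harmonic measure, which has the same null sets as arc length.

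For $u\in\poly(E)$, let $\widetilde u\in L^\infty(\partial T)$ be the conditional expectation of $u$
given $\zeta$, with respect to $\nu$. If $h\in\poly(T)$ and $h(z_0)=0$, then
\[
\int\widetilde u\,h\,d(\zeta_*\nu)=\int u\,(h\circ\zeta)\,d\nu=0 .
\]
Transferred to the unit circle, this says that the negative Fourier coefficients of $\widetilde u$
vanish. Thus $\widetilde u$ is the boundary function of a bounded holomorphic function in the
interior of $T$. In particular, $\int_{\partial T}\widetilde u\,dz=0$. By \eqref{E:planes} and
Claim~2, the form $\widetilde u_\phi\,dz$ is real along $S_2$ and $S_3$. Hence
\begin{equation}\label{E:flux}
\int_0^1\im\widetilde u_\phi(t)\,dt=0\qquad\text{for every }\phi.
\end{equation}
Let $p:[0,1]\to[0,1]$ be a Borel version of the conditional probability of $K_2$ given $\zeta$,
restricted to $S_1$.
\smallskip

\noindent{\bf Claim 3.} \emph{We have $x(1)\neq0$ and $(\mu(p),s)\in\Sigma$. The sets $K_3$ and
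$K_4$ are nonempty.}
\smallskip

For $m\in\Mon$, consider the linear map
\[
\delta_m(f)=x(mf)-x(m)\,(f^\sharp\circ\zeta).
\]
First let $f$ range over the polynomials of degree at most $D$ in group (I). By \eqref{E:reflect}
and Claim~2, $\overline{\delta_m(f)}=\delta_m(\sigma_jf)$ on $E_j$. Also $\delta_m(1)=0$. So
$\delta_m=0$ by Lemma~\ref{L:rigid}(b). Applying \eqref{E:flux} to the pairs (A), we get
\begin{equation}\label{E:theta}
x(m\theta_k)=\theta_k^\sharp\,x(m)\qquad(m\theta_k\in\Mon).
\end{equation}

Now let $m\in\Mon$ involve only group (III). Then $\delta_m$ is defined on the larger space of
polynomials in groups (I) and (II) of degree at most $D$ in each. By \eqref{E:theta} it vanishes on
the parameter monomials of this space, so it vanishes identically by Lemma~\ref{L:rigid}(b). In
particular, $x(m\psi_k)=x(m)\,(\psi_k\circ\zeta)$. For a pair (B) it follows that
\begin{equation}\label{E:jump}
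\im\widetilde u_\phi=x(m)\,p\psi_k-x(m\mu_k)\quad\text{almost everywhere on }[0,1].
\end{equation}
Thus \eqref{E:flux} gives, for the pairs (B), (C) and (D) respectively,
\begin{equation}\label{E:mu}
x(m\mu_k)=\mu_k(p)\,x(m),\qquad x(m\varsigma)=s\,x(m),\qquad x(G)=0.
\end{equation}

We turn to $\tau$. Let $v$ be a real linear combination of the $v_m$, and let $(a,b)$ be the same
combination of the vectors $(x(m),x(m\tau))\in\R^2$. Then
\[
\im v=0\text{ on }E_1,\quad \re v=a\text{ on }K_3,\quad \im v=b\text{ on }K_4,\quad
\re v=0\text{ on }K_5.
\]
If $ab=0$, or if $K_3$ or $K_4$ is empty, then $v$ is constant by Lemma~\ref{L:anti}(a). When $v$ is
constant, $K_3\neq\emptyset$ implies $a=0$, and $K_4\neq\emptyset$ implies $b=0$. Since
$E_2\neq\emptyset$, the vectors $(1,0)$ and $(0,1)$ cannot both occur as $(a,b)$. So the vectors
$(x(m),x(m\tau))$ span a line, which is not vertical because $x(m_0)\neq0$. Hence there is a real
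number $\tau_0$ with
\begin{equation}\label{E:tau}
x(m\tau)=\tau_0\,x(m)\qquad(m\in\Mon).
\end{equation}

Assign the values $\mu(p),s,\tau_0$ to group (III). Remove the factors of $m\in\Mon$ one at a time,
beginning with the $\theta_k$, by means of \eqref{E:theta}, \eqref{E:mu} and \eqref{E:tau}. We
obtain $x(m)=x(1)m^\sharp$ for all $m\in\Mon$. So $x(1)\neq0$, and $x(G)=0$ becomes
$G(\mu(p),s,\tau_0)=0$. By the choice of $G$, we have $(\mu(p),s)\in\Sigma$ and $\tau_0>0$.

For $v=v_{m_0}$, both $a$ and $b$ are now nonzero. So $v$ is not constant, and neither $K_3$ nor
$K_4$ is empty. This proves the claim.
\smallskip

By Claim~3 and Lemma~\ref{L:markov}, $p$ is almost everywhere the indicator function of
$[t_2,t_1]\cup\dots\cup[t_N,t_{N-1}]$, where $1\geq t_1>\dots>t_N>0$ and
$(\Lambda(t_1),\dots,\Lambda(t_N),s)\in\Gamma$. The hypothesis on $\Gamma$ gives $t_1<1$. Since $p$
is not almost everywhere constant, neither $K_1$ nor $K_2$ is empty.

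It remains to show that $g(t_j)=0$. Take the pair (B) with $m=1$ and $k=1$. The function
$\psi_1=g^2z$ extends holomorphically across $(0,1)$ and is real there. By \eqref{E:jump}, for one
choice of sign the function
\[
\widetilde u_\phi(z)\pm\frac{x(1)}{\pi}\,\psi_1(z)\log(z-t_j)
\]
has, near $t_j$, a bounded imaginary part with real-analytic boundary values. By Schwarz reflection
it extends holomorphically across $t_j$. Since $\widetilde u_\phi$ is bounded, $\psi_1(t_j)=0$.
Thus $g(t_j)=0$, and $(iv)$ holds.
\medskip

\noindent{\bf Step 5.} \emph{The transverse subspace.}
\smallskip

Define $P_0$ by requiring that $x\in(1+i)L_1$ and that all $u_\phi$ and $v_m$ lie in $(1+i)\R$. On
$P_0$ we have $\overline{x(\mm)}=-i\,x(\mm^*)$ for every monomial $\mm\in V$. No $c_j(\mm)$ is a
positive multiple of $-i$, since $\eps_2$ is not a root of unity.

Let $E\subset P_0\cup X(s)$ be an antisymmetric set that meets both $P_0$ and $X(s)$. Induction on
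the height, using \eqref{E:triang} and Lemma~\ref{L:anti}(b), shows that $x=0$ on $E$. Each
remaining coordinate then takes its values in finitely many lines through $0$, so it is constant.
The constant is $0$, because $(1+i)\R$ is not among the lines that occur in \eqref{E:planes}. Thus
$E=\{0\}$. Taking $E$ to be a single point, we see that $P_0\cap X(s)=\{0\}$.

If $(iv)$ fails, then this argument and Step~4 show that every antisymmetric subset of
$P_0\cup X(s)$ is a point. By Result~\ref{R:bishop}, the union is locally polynomially convex at the
origin. If $(iv)$ holds, then the disc of Step~3 misses $P_0$, since $x(1)$ is positive on it. So
the union is not locally polynomially convex at the origin. This completes the proof. \qed

\section{The proofs of Theorems~\ref{T:pencils} and~\ref{T:undec}}\label{S:undec}

\begin{proof}[Proof of Theorem~\ref{T:pencils}]
(a) Let $Q$ be given by Result~\ref{R:dprm}. Adding an unused variable if necessary, assume that $d$
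is even, and put $N=d+2$. For $(\Lambda_1,\dots,\Lambda_N)\in\R^N$ with $\Lambda_2\neq\Lambda_1$,
write
\[
r_k=\frac{\Lambda_{k+2}-\Lambda_{k+1}}{\Lambda_2-\Lambda_1},\qquad 1\leq k\leq d.
\]
Let $R>\Lambda(1)$ be a large integer, depending only on $Q$. Define $\Gamma$ by
\[
4\leq\Lambda_2-\Lambda_1\leq5,\qquad r_k\geq\tfrac12,\qquad
\Lambda_1\geq R+s^2+\sum_kr_k^2,\qquad |Q(s,r)|\leq\tfrac12 .
\]
By Theorem~\ref{T:criterion}, it is enough to show that a natural number $s$ satisfies $(iv)$
exactly when $s\in\mathscr{D}$.

Suppose that $Q(s,e)=0$ with positive integers $e_k$. Put $j_1=j$, $j_2=j+1$ and
$j_{k+2}=j_{k+1}+e_k$. Take $t_k=t^{(j_k)}$ from Lemma~\ref{L:zeros}(b), and let
$\Lambda_k=\Lambda(t_k)$. As $j\to\infty$, we have $\Lambda_1\to\infty$,
$\Lambda_2-\Lambda_1\to\kappa\in(4,5)$ and $r_k\to e_k$. So $(iv)$ holds for large $j$.

Conversely, assume $(iv)$, and write $\Lambda_k=\Lambda(t_k)$. These numbers increase with $k$, and
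$\Lambda_1\geq R$. By Lemma~\ref{L:zeros}(a) there are integers $j_k$ with
\[
|\Lambda_k-\kappa j_k-\kappa_0|\leq\exp(-\eta\Lambda_1).
\]
For large $R$, the first condition defining $\Gamma$ forces $j_2-j_1=1$. Put $e_k=j_{k+2}-j_{k+1}$.
Since $s$ and the $r_k$ lie in $[0,\Lambda_1]$, we have
\[
|r_k-e_k|\leq\frac2\kappa(1+r_k)\exp(-\eta\Lambda_1)\leq\Lambda_1\exp(-\eta\Lambda_1).
\]
By the mean value theorem, there is a constant $C_Q$, depending only on $Q$, such that
\[
|Q(s,r)-Q(s,e)|\leq C_Q\,\Lambda_1^{\deg Q}\exp(-\eta\Lambda_1).
\]
Choose $R$ so large that both right-hand sides are less than $\frac12$ whenever $\Lambda_1\geq R$.
Then the integers $e_k$ are positive, and the integer $Q(s,e)$ has modulus less than $1$. Hence
$s\in\mathscr{D}$.
\smallskip

(b) Take $N=4$ and an integer $R>\Lambda(1)$. Define $\Gamma$ by
\[
\Lambda_2>\Lambda_1\geq R,\qquad s(\Lambda_2-\Lambda_1)=\Lambda_4-2\Lambda_3+\Lambda_2 .
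\]
In $(iv)$, the number $s$ is determined by four zeros of $g$. So the exceptional set is countable.
Given integers $a$ and $b>0$, put
\[
j_1=j,\qquad j_2=j_1+b,\qquad j_3=j_2+|a|+1,\qquad j_4=j_3+|a|+1+a.
\]
By Lemma~\ref{L:zeros}(b), the zeros $t^{(j_1)},\dots,t^{(j_4)}$ determine exceptional parameters
that tend to $a/b$ as $j\to\infty$. Hence the exceptional set is dense.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:undec}]
Let $\mathscr{D}$ be recursively enumerable but not recursive. Take the pencil constructed in the
proof of Theorem~\ref{T:pencils}(a), with the subspace $P_0$ of Theorem~\ref{T:criterion}. This
fixes $n$. The pencil and $P_0$ are specified by finitely many rational numbers.

A fixed element of $GL(n,\Q(i))$ carries $P_0$ to $\R^n$. In the new coordinates, $P_k(s)$ meets
$\R^n$ only at $0$. It therefore equals $M(A_k(s))$ for a unique real matrix $A_k(s)$, and
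$A_k(s)+i\id$ is invertible because $P_k(s)$ is totally-real. For $s\in\N$ the matrices $A_k(s)$ are
rational, and they can be computed from $s$ by linear algebra. Each of the two unions in the theorem
is locally polynomially convex at the origin exactly when $s\notin\mathscr{D}$. An algorithm for
either problem would thus decide membership in $\mathscr{D}$, which is impossible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} H.~Alagandala and S.~Gorai, \emph{Carleman approximation for certain sets with an
isolated singularity}, arXiv:2606.30792.

\bibitem{AW} H.~Alexander and J.~Wermer, \emph{Polynomial hulls with convex fibers}, Math. Ann.
\textbf{271} (1985), 99--109.

\bibitem{D} M.~Davis, \emph{Hilbert's tenth problem is unsolvable}, Amer. Math. Monthly \textbf{80}
(1973), 233--269.

\bibitem{Ga} T.~W.~Gamelin, \emph{Uniform Algebras}, Prentice-Hall, 1969.

\bibitem{G1} S.~Gorai, \emph{On the polynomial convexity of the union of more than two totally-real
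planes in $\C^2$}, arXiv:1108.5625.

\bibitem{G2} S.~Gorai, \emph{On the polynomial convexity of the union of three totally-real planes
in $\C^2$}, Int. Math. Res. Not. IMRN (2013), 4985--5001.

\bibitem{G3} S.~Gorai, \emph{Certain real surfaces in $\C^2$ with isolated singularities}, Ann.
Inst. Fourier, published online in 2026; arXiv:1909.04085.

\bibitem{KN} M.~G.~Krein and A.~A.~Nudel'man, \emph{The Markov Moment Problem and Extremal
Problems}, Amer. Math. Soc., 1977.

\bibitem{Mo} T.~S.~Motzkin, \emph{The real solution set of a system of algebraic inequalities is the
projection of a hypersurface in one more dimension}, Inequalities II, Academic Press, 1970,
251--254.

\bibitem{Mu} N.~I.~Muskhelishvili, \emph{Singular Integral Equations}, Noordhoff, 1953.

\bibitem{R} D.~Richardson, \emph{Some undecidable problems involving elementary functions of a real
variable}, J. Symbolic Logic \textbf{33} (1968), 514--520.

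\bibitem{SS} R.~Shafikov and A.~Sukhov, \emph{Polynomially convex hulls of singular real manifolds},
Trans. Amer. Math. Soc. \textbf{368} (2016), 2469--2496.

\bibitem{Sl} Z.~S{\l}odkowski, \emph{Polynomial hulls with convex sections and interpolating
spaces}, Proc. Amer. Math. Soc. \textbf{96} (1986), 255--260.

\bibitem{St} E.~L.~Stout, \emph{Polynomial Convexity}, Birkh\"auser, 2007.

\bibitem{T1} P.~J.~Thomas, \emph{Enveloppes polynomiales d'unions de plans r\'eels dans $\C^n$},
Ann. Inst. Fourier \textbf{40} (1990), 371--390.

\bibitem{T2} P.~J.~Thomas, \emph{Unions minimales de $n$-plans r\'eels d'enveloppe \'egale \`a
$\C^n$}, Proc. Sympos. Pure Math. \textbf{52}, Part 1, Amer. Math. Soc., 1991, 231--244.

\bibitem{W} B.~M.~Weinstock, \emph{On the polynomial convexity of the union of two maximal totally
real subspaces of $\C^n$}, Math. Ann. \textbf{282} (1988), 131--138.

\end{thebibliography}

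\end{document}
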